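\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,parskip}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}
\newtheorem{Remark}[equation]{Remark}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\def\T{\mathbb{T}}
\def\K{\mathcal{K}}
\def\KK{\mathscr{K}}
\def\LL{\mathscr{L}}
\def\MM{\mathscr{M}}
\def\NN{\mathscr{N}}
\def\phi{\varphi}
\renewcommand{\ker}{\operatorname{Ker}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Multipliers between model spaces]{Multipliers between model spaces:
elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive the Fricain--Hartmann--Ross description of the multipliers between
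two model spaces from one inner product identity. We also answer Crofoot's
question on unbounded onto multipliers using only the functions $\tan z + tz$.
\end{abstract}

\maketitle

\section{Introduction}

Given inner functions $u$ and $v$ on the unit disk $\D$, write
$\K_u := H^2 \ominus uH^2$ and $\K_v := H^2 \ominus vH^2$ for their
{\em model spaces}, and
$$
\MM(u,v) := \{\phi \in \operatorname{Hol}(\D) : \phi\K_u \subseteq \K_v\}
$$
for the space of {\em multipliers}. Crofoot \cite{Crofoot} studied those $\phi$
which map $\K_u$ onto $\K_v$. The main theorem of Fricain, Hartmann, and Ross
\cite[Theorem 3.1]{FHR} describes all of $\MM(u,v)$ by a Carleson condition
together with either a single test function or a Toeplitz kernel. Our purpose
is to simplify its proof.

We know of two earlier arguments. The one in \cite{FHR} compares the test
function with the Toeplitz kernel by factoring Toeplitz operators and inverting
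$T_{1-u(0)\overline{u}}$. A second computation treats the bounded functions in
$\K_u$, and their density gives the rest. C\^amara and Partington
\cite[Theorem 2.5]{CP} extend the theorem to arbitrary Toeplitz kernels by
means of maximal vectors, outer functions, and the Smirnov class (see also
\cite{CCD, CPsurvey}).

Below, both directions are substitutions into the identity \eqref{key}. There
is no Toeplitz calculus, no approximation within $\K_u$, and no factorization
theory. We keep from \cite{FHR} the test function, the conjugation on $\K_u$,
and the routine use of the closed graph theorem. The identity is an integrated
form of the product formula which ends the proof in \cite{FHR}. Unlike that
formula, it involves the Toeplitz operator itself and can be read in either
direction.

The original proof is already short, and the saving is greater for the examples
in \cite[\S 6]{FHR}. There, Crofoot's question of whether an onto multiplier
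can be unbounded is settled by quoting a result of Lyubarskii and Seip
\cite{LS}, which identifies the de Branges space of a certain canonical
product. (Poltoratski \cite[\S 4.1]{Pol} gives a related example by moving
zeros of a lacunary Blaschke product.) Two more constructions in \cite{FHR}
depend on the limit case of the Ingham--Kadets theorem and on further estimates
of canonical products. We obtain all three results from the family
$\tan z + tz$, with $t = 0, 1, 2$. The tool is Aronszajn's rule for adding
reproducing kernels \cite{Aron}, whose short proof we include.

\section{Notation and observations}

As usual, $H^2$ is identified with the subspace of $L^2 = L^2(\T, m)$ whose
negative Fourier coefficients vanish, and $P_+$ is the orthogonal projection
onto it. Here $m$ is normalized Lebesgue measure on the unit circle $\T$. We
write $T_g f = P_+(gf)$ for $g \in L^\infty$, and $S^*f = (f - f(0))/z$.
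Background can be found in \cite{GMR}.

We always take $u$ to be non-constant. This is tacit in \cite{FHR}, and it is
needed: when $u$ is constant, $\phi = zv$ satisfies (i) but not (iii) of
Theorem \ref{main}.

Three standard observations will be used. First, if $\phi, f \in H^2$, then by
Parseval's formula the $n$th Fourier coefficient of $\phi f \in L^1$ is
$\sum_j \widehat{\phi}(j)\widehat{f}(n-j)$. This is zero for $n<0$ and is the
$n$th Taylor coefficient of $\phi f$ for $n \geq 0$. Hence
\begin{equation}\label{product}
\phi, f \in H^2 \text{ and } \phi f \in L^2 \implies \phi f \in H^2.
\end{equation}

Second, for $f \in H^2$ put $\widetilde{f} := u\overline{zf}$ on $\T$. Its
Fourier coefficient of index $-n-1$ is $\langle uz^n, f\rangle$, and so
\begin{equation}\label{conj}
f \in \K_u \iff \widetilde{f} \in H^2.
\end{equation}

Third, since $S^*u = \overline{z}(u - u(0))$ on $\T$, we have
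\begin{equation}\label{test}
k := \widetilde{S^*u} = 1 - \overline{u(0)}u,
\qquad 0 < 1 - |u(0)| \leq |k| \leq 2.
\end{equation}
In particular, $S^*u \in \K_u$, $1/k \in H^\infty$, and $|S^*u| = |k|$ almost
everywhere on $\T$.

\section{The reformulation}

Here is the main theorem of \cite{FHR}.

\begin{Theorem}\label{main}
Let $u$ and $v$ be inner, with $u$ non-constant, and let $\phi \in H^2$. These
three conditions are equivalent:
\begin{enumerate}
\item[(i)] $\phi \in \MM(u,v)$;
\item[(ii)] $\phi S^*u \in \K_v$ and $|\phi|^2dm$ is a Carleson measure for
$\K_u$, meaning that $\|\phi f\|_{L^2} \lesssim \|f\|_{L^2}$ for $f \in \K_u$;
\item[(iii)] $\phi \in \ker T_{\overline{zv}u}$ and $|\phi|^2dm$ is a Carleson
measure for $\K_u$.
\end{enumerate}
So are these three:
\begin{enumerate}
\item[(iv)] $\phi \in \MM(u,v) \cap H^\infty$;
\item[(v)] $\phi S^*u \in \K_v \cap H^\infty$;
\item[(vi)] $\phi \in \ker T_{\overline{zv}u} \cap H^\infty$.
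\end{enumerate}
\end{Theorem}

\begin{proof}
Write $T = T_{\overline{zv}u}$. If $f \in \K_u$ and $h \in H^\infty$, then
$h\widetilde{f} \in H^2$ by \eqref{conj}. We may therefore drop the projection
in $T$, and $|zu| = 1$ gives
\begin{equation}\label{key}
\langle T\phi, h\widetilde{f}\,\rangle
= \langle \overline{zv}u\phi, hu\overline{zf}\rangle
= \int_\T \phi f\,\overline{vh}\,dm.
\end{equation}

$(i) \implies (ii)$: We have $S^*u \in \K_u$. Point evaluations are continuous,
so $f \mapsto \phi f$ has closed graph and is bounded on $\K_u$.

$(ii) \implies (iii)$: Take $f = S^*u$ and $h = z^n/k$ in \eqref{key}. The right
side vanishes, so $\langle T\phi, z^n\rangle = 0$ for all $n \geq 0$. Thus
$T\phi = 0$.

$(iii) \implies (i)$: Let $f \in \K_u$. The Carleson condition and
\eqref{product} give $\phi f \in H^2$. Take $h = z^n$ in \eqref{key}. The left
side vanishes, so $\phi f \perp vz^n$ for all $n \geq 0$. Thus $\phi f \in \K_v$.

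Finally, \eqref{test} and $H^2 \cap L^\infty = H^\infty$ show that
$\phi S^*u \in H^\infty$ exactly when $\phi \in H^\infty$. So (iv)--(vi) all
fail for unbounded $\phi$. For bounded $\phi$ the Carleson condition is
automatic, and they reduce to (i)--(iii).
\end{proof}

\begin{Remark}
The proof uses nothing about $v$ except that $v \in L^\infty$. It therefore
applies with $\K_v$ replaced by any Toeplitz kernel
$\ker T_{\overline{v}} = H^2 \cap (vH^2)^\perp$, a case first obtained in
\cite{CP}.
\end{Remark}

\section{The upper half-plane}

For an inner function $U$ on $\C_+$, let $\KK_U$ be its model space in the Hardy
space of $\C_+$. Its reproducing kernel is
$$
K^U_\lambda(z) = \frac{i}{2\pi}\,
\frac{1 - \overline{U(\lambda)}U(z)}{z - \overline{\lambda}}.
$$
We define $\MM(U,V)$ as before. With $\omega(z) = (z-i)/(z+i)$, the map
$f \mapsto (f\circ\omega)/(\sqrt{\pi}(z+i))$ takes $\K_u$ onto
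$\KK_{u\circ\omega}$. Composing with $\omega^{-1}$ thus carries each example
below to the disk.

\subsection*{Adding kernels}

Let $\NN$ be the set of meromorphic functions $Q$ on $\C$ which map $\C_+$ into
$\C_+$ and are real on $\R$ away from their poles. It is closed under linear
combinations with positive coefficients. For $Q \in \NN$ set
$$
\Theta_Q := \frac{1 + iQ}{1 - iQ}, \qquad \LL(Q) := (1 - iQ)\KK_{\Theta_Q}.
$$
The function $\Theta_Q$ is inner and $1 - iQ$ has no zeros in $\C_+$. Give
$\LL(Q)$ the norm which makes multiplication by $1 - iQ$ unitary. Its
reproducing kernel is then
\begin{equation}\label{kernel}
L^Q_\lambda(z)
= (1 - iQ(z))\overline{(1 - iQ(\lambda))}\,K^{\Theta_Q}_\lambda(z)
= \frac{Q(z) - \overline{Q(\lambda)}}{\pi(z - \overline{\lambda})}.
\end{equation}
These spaces go back to de Branges \cite{dB}. Since \eqref{kernel} is additive
in $Q$, Aronszajn's sum rule \cite{Aron} applies to them. A related comparison,
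phrased with Clark measures, is \cite[Corollary 7.6]{FHR}.

\begin{Lemma}\label{sum}
If $P, R \in \NN$ and $s, t > 0$, then $\LL(sP + tR) = \LL(P) + \LL(R)$ as sets.
\end{Lemma}

\begin{proof}
Put $Q = sP + tR$. By \eqref{kernel}, the assignment
$L^Q_\lambda \mapsto (\sqrt{s}L^P_\lambda, \sqrt{t}L^R_\lambda)$ preserves inner
products. It extends to an isometry $W : \LL(Q) \to \LL(P) \oplus \LL(R)$, and
$W^*$ is onto because $W^*W = I$. Pairing with $L^Q_\lambda$ shows that
$W^*(f,g) = \sqrt{s}f + \sqrt{t}g$.
\end{proof}

Both $z$ and $\tan z$ belong to $\NN$. The space $\LL(z)$ has the constant
kernel $1/\pi$, so it consists of the constants. For $t \geq 0$ let
$$
Q_t(z) := \tan z + tz, \qquad U_t := \Theta_{Q_t}.
$$
Then $U_0(z) = e^{2iz}$, and Lemma \ref{sum} gives
\begin{equation}\label{same}
\LL(Q_t) = \LL(Q_0) + \C, \qquad t > 0.
\end{equation}

\subsection*{Crofoot's question}

The next result gives \cite[Theorem 6.9]{FHR} in explicit form.

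\begin{Theorem}\label{unbounded}
The function $\Psi := (1 - iQ_2)/(1 - iQ_1)$ is analytic and unbounded on
$\C_+$, and $\Psi\KK_{U_2} = \KK_{U_1}$.
\end{Theorem}

\begin{proof}
By \eqref{same}, $(1 - iQ_2)\KK_{U_2} = (1 - iQ_1)\KK_{U_1}$, which is the
required equality. On the interval $(n\pi - \pi/2, n\pi + \pi/2)$ the function
$Q_1$ runs from $-\infty$ to $+\infty$, so it has a zero $x_n$ there. Then
$Q_2(x_n) = x_n$. Hence $\Psi$ is continuous at $x_n$, with
$\Psi(x_n) = 1 - ix_n$, and these values are unbounded.
\end{proof}

The example in \cite{FHR} has the additional feature that its target is the
model space of $e^{2\pi iz}$. Lemma \ref{sum} yields this too.

\begin{Example}
Let $a_n = (n + \frac12)\pi$ and
$$
P(z) := \sum_{n \geq 0}\Big(\frac{1}{a_n - z} - \frac{1}{a_n}\Big),
\qquad R(z) := -P(-z).
$$
Then $P, R \in \NN$, and the partial fraction expansion of the tangent reads
$Q_0 = P + R$. For $Q := 2P + R = Q_0 + P$, Lemma \ref{sum} gives
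$\LL(Q) = \LL(Q_0)$. Thus $(1 - iQ)/(1 - iQ_0)$ multiplies $\KK_{\Theta_Q}$ onto
$\KK_{U_0}$. For an integer $N \geq 1$, this multiplier is continuous at
$-N\pi$, where the series telescopes and gives the value
$$
1 - iP(-N\pi) = 1 + i\sum_{n=0}^{N-1}\frac{1}{a_n}.
$$
So it is unbounded. Replacing $z$ by $\pi z$ turns $U_0$ into $e^{2\pi iz}$.
\end{Example}

\subsection*{A unique multiplier which is not onto}

Passing from $t = 0$ to $t = 1$ proves \cite[Theorem 6.14]{FHR}.

\begin{Theorem}\label{unique}
Let $\Phi := (1 - iQ_0)/(1 - iQ_1)$. Then $\MM(U_0, U_1) = \C\Phi$, but
$\Phi\KK_{U_0} \subsetneq \KK_{U_1}$.
\end{Theorem}

\begin{proof}
We have $(\cos z)(1 - iQ_0) = e^{-iz}$. By the Paley--Wiener theorem,
$$
(\cos z)\LL(Q_0) = e^{-iz}\KK_{U_0} = PW
:= \Big\{\int_{-1}^{1} g(s)e^{isz}\,ds : g \in L^2(-1,1)\Big\}.
$$
By \eqref{same}, $(\cos z)\LL(Q_1) = X := PW + \C\cos z$. So, for $G$ analytic
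on $\C_+$,
$$
G\Phi \in \MM(U_0, U_1) \iff G \cdot PW \subseteq X.
$$
Taking $G = 1$ shows that $\Phi$ is a multiplier. It is not onto because
$\cos x \notin L^2(\R)$.

Since $\Phi$ has no zeros in $\C_+$, it remains to show that
$G \cdot PW \subseteq X$ forces $G$ to be constant. The functions
$$
F_1 := G\,\frac{\sin z}{z}, \qquad F_2 := G\,\frac{\cos z}{z - \pi/2}
$$
lie in $X$, so they extend to entire functions which are $O(e^{|\Im z|})$. Hence
$G = zF_1\sin z + (z - \pi/2)F_2\cos z$ is entire as well, and
$$
|G(z)|e^{|\Im z|} \leq |G(z)|(|\sin z| + |\cos z|)
\lesssim (1 + |z|)e^{|\Im z|}, \qquad z \in \C.
$$
By Liouville's theorem, $G(z) = az + b$. Then
$a\sin z = F_1 - b(\sin z)/z \in X$, so $a\sin x - c\cos x \in L^2(\R)$ for some
constant $c$. This forces $a = 0$.
\end{proof}

\subsection*{Ahern--Clark points}

The same pair proves \cite[Proposition 6.16]{FHR}. The boundary spectrum
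$\sigma(U)$ is the set of $\xi \in \R \cup \{\infty\}$ with
$\liminf_{z \to \xi}|U(z)| = 0$. It is empty only for finite Blaschke products.
We say that $U$ has an angular derivative at $\infty$ if $U \circ \omega^{-1}$
has a finite angular derivative, in the sense of Carath\'eodory, at $1$. By the
Julia--Carath\'eodory theorem, this holds exactly when $y(1 - |U(iy)|)$ stays
bounded as $y \to +\infty$. See \cite{GMR} for these facts.

\begin{Proposition}
We have $\MM(U_0, U_1) \neq \{0\}$ and $\sigma(U_0) = \sigma(U_1) = \{\infty\}$.
Moreover, $U_1$ has an angular derivative at $\infty$ and $U_0$ has none.
\end{Proposition}

\begin{proof}
The first claim is part of Theorem \ref{unique}. Each $U_t$ is meromorphic on
$\C$ and unimodular on $\R$, so $\sigma(U_t) \subseteq \{\infty\}$. It is
non-constant and equals $-1$ at every pole of $\tan z$, so it is not a finite
Blaschke product. Hence $\sigma(U_t) = \{\infty\}$. Lastly, for $y \geq 1$,
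$$
y(1 - |U_1(iy)|) = \frac{2y}{1 + y + \tanh y} \leq 2,
$$
whereas $y(1 - |U_0(iy)|) = y(1 - e^{-2y}) \to \infty$.
\end{proof}

\end{document}
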